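\documentclass[a4paper,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{assumptions*}{Assumptions}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
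\newcommand{\step}[2]{\medskip\noindent\emph{Step #1.} \textsl{#2}\par\smallskip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\DL}{DL}

\begin{document}
\title[Localization induced by an alternating field]{Anderson localization at arbitrary disorder\\ induced by an alternating electric field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 82B44; Secondary 47B80, 81Q10}
\keywords{Anderson model, Floquet operator, dynamical localization, multiscale analysis}

\begin{abstract}
We study the Anderson model on $\Z^d$ in a homogeneous time-periodic electric field. We prove that a strong field of generic direction produces pure point Floquet spectrum and dynamical localization, in every dimension, at every frequency and for every strength of the disorder. At the large zeros of the Bessel function $J_0$ the estimates remain uniform as the disorder tends to zero. More generally, we show that strongly or rapidly driven models are uniformly localized exactly when the limiting static model with averaged hopping is localized. This justifies, for infinite times, a rule proposed by Holthaus, Ristow and Hone.
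\end{abstract}
\maketitle

\section{Introduction}

\subsection{The Anderson model in an alternating field}

Let $d\geq1$ and let $V=(V_x)_{x\in\Z^d}$ be independent random variables with a common bounded density $\rho$ supported in $[-1,1]$. A lattice particle subject to this potential and to an alternating electric field is described in $l^2(\Z^d)$ by
\begin{equation}\label{el}
H(t)=\Delta+\lambda V+\cE\cos(\omega t)\,\mathbf n\cdot x .
\end{equation}
Here $\Delta$ is the adjacency matrix of $\Z^d$ and $\lambda>0$ is the strength of the disorder. The field has amplitude $\cE\geq0$, frequency $\omega>0$ and direction $\mathbf n\in\R^d$. We write $T=2\pi/\omega$ and denote the propagator by $U(t,s)$. The operator $U(T,0)$ is the \emph{Floquet operator}.

\begin{definition*}
Let $C>0$ and $0<\zeta\leq1$. A model satisfies $\DL(C,\zeta)$ if
\begin{equation}\label{DL}
\EE\sup_{t,s\in\R}\abs{U(t,s)(x,y)}\leq C\e^{-\abs{x-y}^{\zeta}},\qquad x,y\in\Z^d .
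\end{equation}
A family of models is \emph{uniformly localized} if there are $C,\zeta,m>0$ such that each member satisfies $\DL(C,\zeta)$ and, almost surely, its Floquet operator has an orthonormal basis of eigenvectors $\varphi$ with $\abs{\varphi(x)}\leq C_\varphi\e^{-m\abs x}$.
\end{definition*}

\begin{theorem}[alternating field]\label{thm:11}
Let $d\geq 1$ be arbitrary.
\begin{enumerate}[\rm(a)]
\item
Assume that at most one component of $\mathbf n$ vanishes. For every $\lambda>0$ and every $\omega>0$ there is $\cE_0$ such that the models \eqref{el} with $\cE\geq\cE_0$ are uniformly localized.
\item
Let $\mathbf n=(1,\dots,1)$ and $\omega_0>0$. There is $c>0$ such that the models \eqref{el} with
\begin{equation}\label{cond}
\omega\geq\omega_0,\qquad \omega+\cE\geq1/c,\qquad\abs{J_0(\cE/\omega)}\leq c\lambda
\end{equation}
are uniformly localized.
\end{enumerate}
\end{theorem}

In particular, fix any $\omega$ and let $\cE/\omega$ be a large enough zero of the Bessel function $J_0$. By (b), this single field localizes the particle for \emph{every} $\lambda>0$, with constants independent of $\lambda$.

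Section~\ref{sec:12} describes the origin of the problem and earlier work. Theorem~\ref{thm:11} is a special case of Theorem~\ref{thm:12}, stated in Section~\ref{sec:13}, which allows any wave form and includes a converse. Section~\ref{sec:14} treats a quantized field.

\subsection{Driven disordered lattices}\label{sec:12}

\subsubsection*{The renormalization rule}
For $\lambda=0$ the model is solvable. Over a period, the field multiplies the hopping by $J_0(\cE/\omega)$, and wave packets stop spreading at the zeros of $J_0$. This was found by D.~H.~Dunlap and V.~M.~Kenkre \cite{DK}. In 1995 M.~Holthaus, G.~H.~Ristow and D.~W.~Hone \cite{HRH} proposed that in a disordered lattice the renormalized band width takes over the role of the bare one. Localization would then be governed by the ratio $J_0(\cE/\omega)/\lambda$, and could be controlled by the field. They supported the rule by one-dimensional computations; see also \cite{HH} and D.~F.~Martinez and R.~A.~Molina \cite{MM}.

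Averaging justifies the rule on bounded time intervals. It gives no information on the spectral type or on \eqref{DL}, because the neglected terms connect states whose energies differ by a multiple of $\omega$. To our knowledge the rule had not been proved for infinite times.

The question matters most for $d\geq3$, where the weakly disordered static model should be a conductor. The recent preprint \cite{OA} obtains absolutely continuous spectrum for $d\geq3$, uniform $\rho$ and small $\lambda$. Given that result, which we do not use, Theorem~\ref{thm:11}(a) shows that the amplitude alone changes the spectral type.

\subsubsection*{Localization at large disorder}
The rigorous results in general dimension known to us say that localization which is already present \emph{survives} a perturbation. A.~Soffer and W.-M.~Wang \cite{SW} proved this at large disorder for time-periodic potentials decaying in space. J.~Bourgain and W.-M.~Wang \cite{BW} treated quasi-periodic ones. E.~Hamza, A.~Joye and G.~Stolz \cite{HJS} studied unitary models in which the disorder enters as a diagonal factor; the Floquet operator of \eqref{el} does not have that form.

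The closest work is by R.~Ducatez and F.~Huveneers \cite{DH}. They allow a periodic drive on every site, and assume that the hopping and the drive are small compared with the disorder. For \eqref{el} this requires large $\lambda$, since the gauge transformation which removes the field leaves hopping terms of modulus one. In Theorem~\ref{thm:11} the ratio $1/\lambda$ of hopping to disorder is unrestricted, and the static model need not be localized.

\subsection{Models with periodic hopping}\label{sec:13}

Let $S_j$ be the shift by the $j$-th unit vector $e_j$. For $\tau\in\CC^d$ put
\[
A_\tau\coloneqq\sum_{j=1}^d\bigl(\tau_jS_j+\bar\tau_jS_j^*\bigr).
\]
We consider
\begin{equation}\label{gen}
H(t)=A_{a(t)}+\lambda V .
\end{equation}

\begin{assumptions*}
\begin{enumerate}[{(H}1)]
\item $V$ is as in \eqref{el} and $\lambda>0$.
\item $a\colon\R\to\CC^d$ is continuous, has period $T=2\pi/\omega$, and $\abs{a_j(t)}\leq1$.
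\end{enumerate}
\end{assumptions*}

Let $\hat a(k)=T^{-1}\int_0^Ta(t)\e^{-\ii k\omega t}\dd t$. We attach two parameters to \eqref{gen}:
\begin{equation}\label{par}
\tau\coloneqq\frac{\hat a(0)}{\lambda},\qquad
\kappa\coloneqq\frac1\omega\max_j\Bigl(\sum_{k\neq0}\abs{\hat a_j(k)}^4\Bigr)^{1/4}.
\end{equation}
Note that $\kappa$ does not involve $\lambda$, and can be small at fixed $\omega$ even if $\abs{a_j}\equiv1$. The localized phase of the static model is the set
\[
\cL\coloneqq\{\tau\in\CC^d: A_\tau+V\text{ satisfies }\DL(C,\zeta)\text{ for some }C,\zeta\}.
\]

\begin{theorem}[renormalization rule]\label{thm:12}
Assume \emph{(H1)} and \emph{(H2)}, with $d$ and $\rho$ fixed.
\begin{enumerate}[\rm(a)]
\item
Let $\mathcal T\subset\cL$ be compact and $\omega_0>0$. There is $c>0$ such that the models \eqref{gen} with
\[
\omega\geq\omega_0,\qquad\kappa\leq c,\qquad\dist(\tau,\mathcal T)\leq c
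\]
are uniformly localized.
\item
Conversely, let a sequence of models \eqref{gen} with $\kappa\to0$ satisfy $\DL(C,\zeta)$ for fixed $C,\zeta$. Then its parameters $\tau$ are bounded and all their limit points belong to $\cL$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:12}$\implies$Theorem~\ref{thm:11}]
Put $z=\cE\mathbf n/\omega$. Multiplication of the wave function by $\exp(\ii\sin(\omega t)\,z\cdot x)$ turns \eqref{el} into \eqref{gen} with $a_j(t)=\exp(\ii z_j\sin\omega t)$. It changes neither $\abs{U(t,s)(x,y)}$ nor $U(T,0)$. We have $\hat a_j(k)=J_k(z_j)$ and $\sum_kJ_k(z_j)^2=1$. Van der Corput's lemma gives $\sup_k\abs{J_k(z_j)}\leq C(1+\abs{z_j})^{-1/3}$. The components with $z_j=0$ do not contribute to $\kappa$, so
\begin{equation}\label{kap}
\kappa\leq C\omega^{-1}\max_{j:\,z_j\neq0}(1+\abs{z_j})^{-1/6}.
\end{equation}

(a) As $\cE\to\infty$ we have $\kappa\to0$ and $\tau\to\tau^0$, where $\tau^0_j=1/\lambda$ if $n_j=0$ and $\tau_j^0=0$ otherwise. Thus $A_{\tau^0}+V$ is either $V$ or a direct sum of one-dimensional Anderson models. For a bounded compactly supported density, the theorem of Kunz and Souillard \cite{KS,Da} bounds the left-hand side of \eqref{DL} for such a one-dimensional model by $C\e^{-c\abs{x-y}}$. Hence $\tau^0\in\cL$, and we take $\mathcal T=\{\tau^0\}$.

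(b) Now \eqref{kap} gives $\kappa\leq C\omega_0^{-5/6}(\omega+\cE)^{-1/6}$, and we take $\mathcal T=\{0\}$.
\end{proof}

\begin{remarks*}
(i) In \cite{HRH} there is also a resonant constant field. If $p\,\omega\,\mathbf n\cdot x$ with $p\in\Z$ is added to \eqref{el}, the same proof gives Theorem~\ref{thm:11}(b) with $J_p$ in place of $J_0$.

(ii) By Theorem~\ref{thm:12}(b), the last condition in \eqref{cond} is optimal for uniform localization as $\omega+\cE\to\infty$, apart from the value of the constant. We do not claim that a driven model with $\tau\notin\cL$ has continuous spectrum.
\end{remarks*}

\subsection{A quantized field}\label{sec:14}

Let $\mathsf a$ be the annihilation operator of one oscillator, acting in $l^2(\mathbb N)$, and let $g\in\R^d$. Replacing the classical field by this mode gives the time-independent operator
\begin{equation}\label{cav}
H_{\mathrm q}=\omega\,\mathsf a^*\mathsf a+\sum_{j=1}^d\bigl(\e^{\ii g_j(\mathsf a+\mathsf a^*)}S_j+\e^{-\ii g_j(\mathsf a+\mathsf a^*)}S_j^*\bigr)+\lambda V
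\end{equation}
in $l^2(\Z^d;l^2(\mathbb N))$. Large energy now plays the part of large amplitude.

\begin{theorem}[quantized field]\label{thm:13}
Assume that at most one component of $g$ vanishes. For all $\lambda,\omega>0$ there are $E_*$ and $m>0$ such that, almost surely, the spectrum of $H_{\mathrm q}$ in $(E_*,\infty)$ is pure point and the corresponding eigenvectors satisfy $\norm{\psi(x)}\leq C_\psi\e^{-m\abs x}$.
\end{theorem}

\subsection{Plan of the paper}

All the localization statements come from one stability result, Theorem~\ref{thm:2}, according to the schema
\[
\begin{rcases}
\text{Lem.~\ref{lem:31}--\ref{lem:32}}\\
\text{Lem.~\ref{lem:42}}
\end{rcases}\!\implies\!\text{Prop.~\ref{prop:4}}\!\implies\!\text{Thm.~\ref{thm:2}}\!\implies\!
\begin{cases}
\text{Thm.~\ref{thm:12}(a)}\\
\text{Thm.~\ref{thm:13}}.
\end{cases}
\]
Theorem~\ref{thm:2} is stated in Section~\ref{sec:2} and proved in Sections~\ref{sec:3}--\ref{sec:5}. It admits perturbations which are large in norm, provided they are small between states of nearby unperturbed energy. It also allows $V_u$ to multiply a non-local positive operator. The second feature yields uniformity as $\lambda\to0$: in Section~\ref{sec:6} we remove the oscillating part of the hopping by an exact conjugation, after which the remaining oscillating terms are proportional to $\lambda$. Section~\ref{sec:7} deals with the quantized field.

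The proof of Theorem~\ref{thm:2} is a multiscale analysis \cite{FS}, in the two-cube form of von Dreifus and Klein \cite{vDK}. We let the number of bad cubes grow with the scale as in \cite{GK}. We handle the tails of the single-site operators as in \cite{KSS}.

\subsection{Notations}

\begin{enumerate}[\textbullet]
\item $\abs{\,\cdot\,}$ is the maximum norm on $\Z^d$ and $\CC^d$. We put $\Lambda_L(x)\coloneqq\{u\in\Z^d:\abs{u-x}\leq L\}$ and $\Lambda_L\coloneqq\Lambda_L(0)$.
\item If $\hh$ is a Hilbert space and $X$ acts in $l^2(\Z^d;\hh)$, its matrix elements $X(x,y)$ are operators in $\hh$. Operators in $\hh$ or in $l^2(\Z^d)$ act in $l^2(\Z^d;\hh)$ in the natural way.
\item $1_\Lambda$ is the projection onto functions supported in $\Lambda$, and $P_x\coloneqq1_{\{x\}}$. We write $X_\Lambda$ for $1_\Lambda X1_\Lambda$ acting in $l^2(\Lambda;\hh)$. Eigenvectors of $X_\Lambda$ are extended by zero to $\Z^d$.
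\item $\cV\coloneqq[-1,1]^{\Z^d}$ carries the product topology.
\end{enumerate}
We use the following form of the RAGE theorem (see \cite{EV}). If the orbit of a vector under a unitary group, or under the powers of a unitary operator, is precompact, then the vector lies in the closed span of the eigenvectors.

\section{Operators $K$}\label{sec:2}

\subsection{Plan of Section~\ref{sec:2}}
Section~\ref{sec:22} introduces a random operator $K$ and a reference operator $K^0$ whose variables separate. Section~\ref{sec:23} states that localization passes from $K^0$ to $K$.

\subsection{Definition of $K$ and $K^0$}\label{sec:22}

Fix $M\geq1$ and $0<\zeta\leq1$. Let $D$ be self-adjoint in a separable Hilbert space $\hh$, and let $b\geq0$ and $\tau^0\in\CC^d$. In $l^2(\Z^d;\hh)$ we define
\begin{subequations}
\begin{alignat}{2}
K&\coloneqq D+bV+W,&\qquad W&\coloneqq A+\sum_{u\in\Z^d}V_uQ_u,\\
K^0&\coloneqq D+h,&h&\coloneqq A_{\tau^0}+(1+b)V.
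\end{alignat}
\end{subequations}

\begin{assumptions*}
\begin{enumerate}[{(K}1)]
\item $D$ has an orthonormal basis of eigenvectors. Each interval of length one contains at most $M$ of its eigenvalues $\xi_k$, counted with multiplicity.
\item $A$ and $Q_u$ are non-random, $A=A^*$, $Q_u\geq0$, $\sum_uQ_u=1$, and
\[
\norm{A(x,y)}\leq M\e^{-2\abs{x-y}},\qquad\norm{Q_u(x,y)}\leq M\e^{-3\abs{x-u}-3\abs{u-y}}.
\]
\item $\abs{\tau^0}\leq M$, and the operator $h$ in $l^2(\Z^d)$ satisfies $\DL(M,\zeta)$.
\end{enumerate}
\end{assumptions*}

By (K2) there is $w=w(d,M)$ such that, for all $V\in\cV$,
\begin{equation}\label{w}
\norm{W(x,y)}\leq w\e^{-2\abs{x-y}},\qquad\norm W\leq w .
\end{equation}
For $E_0\in\R$ we put $I\coloneqq[E_0-M,E_0+M]$ and
\begin{equation}\label{eta}
\vartheta\coloneqq(1+\abs{D+bV-E_0})^{-1/2},\qquad
\eta\coloneqq\sup_{V\in\cV}\norm{\vartheta(K-K^0)\vartheta}.
\end{equation}
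In Sections~\ref{sec:2}--\ref{sec:5}, constants and the meaning of ``large'' depend only on $d$, $\norm\rho_\infty$, $M$ and $\zeta$. In particular they do not depend on $b$ or $E_0$.

\subsection{Main result}\label{sec:23}

Define
\[
q_R(x,y)\coloneqq\sup\sum_j\norm{\psi_j(x)}\,\norm{\psi_j(y)},
\]
where the supremum runs over the orthonormal families $(\psi_j)$ of eigenvectors of $K_{\Lambda_R}$ with eigenvalues in $I$.

\begin{theorem}[stability]\label{thm:2}
There are constants $\eta_0,m,C>0$ such that \emph{(K1)--(K3)} and $\eta\leq\eta_0$ imply the following.
\begin{enumerate}[\rm(a)]
\item There are random variables $Y(x,y)$ with $\EE\,Y(x,y)\leq C\exp(-\abs{x-y}^{\zeta/10})$ such that, for every $V\in\cV$,
\[
\sup_Rq_R(x,y)\leq C,\qquad\limsup_{R\to\infty}q_R(x,y)\leq Y(x,y).
\]
\item Almost surely, every eigenvector of $K$ with eigenvalue in $I$ satisfies $\norm{\psi(x)}\leq C_\psi\e^{-m\abs x}$.
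\end{enumerate}
\end{theorem}

\begin{proof}
See Section~\ref{sec:5}.
\end{proof}

\section{Properties of the spectrum of $K_\Lambda$}\label{sec:3}

\subsection{Plan of Section~\ref{sec:3}}
For finite $\Lambda$ the operator $K_\Lambda$ has compact resolvent by (K1). We bound its local density of states in Section~\ref{sec:32} and prove a Wegner estimate in Section~\ref{sec:33}. Only (K1) and (K2) are used. Both results therefore apply to $K^0$ too, with $A=A_{\tau^0}$, $Q_u=P_u$ and $M$ replaced by $\e^2M$.

\subsection{A local trace estimate}\label{sec:32}

\begin{lemma}\label{lem:31}
Let $\Lambda$ be finite, and let $(\psi_j)$ be orthonormal eigenvectors of $K_\Lambda$ with eigenvalues within distance $1$ of $I$. Then $\sum_j\norm{\psi_j(x)}^2\leq C$ for every $x$. In particular the family has at most $C\abs\Lambda$ elements.
\end{lemma}

\begin{proof}
Let $z=E_0+\ii$ and $x\in\Lambda$. The sum is at most $(1+(M+1)^2)\norm{P_x(K_\Lambda-z)^{-1}}_{\mathrm{HS}}^2$, and
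\[
P_x(K_\Lambda-z)^{-1}=(D+bV_x-z)^{-1}P_x\bigl(1-W_\Lambda(K_\Lambda-z)^{-1}\bigr).
\]
The last factor has norm at most $1+w$, and $\sum_k\abs{\xi_k+bV_x-z}^{-2}\leq C$ by (K1).
\end{proof}

\subsection{A Wegner estimate}\label{sec:33}

Let $\Lambda\subset\Lambda_L(x)$. For $y,y'\in\Lambda$, (K2) gives
\[
\sum_{u\notin\Lambda_{2L}(x)}\norm{Q_u(y,y')}\leq C\e^{-2L-\abs{y-y'}}.
\]
Hence, if $L$ is large and $V,V'\in\cV$ agree on $\Lambda_{2L}(x)$, then
\begin{equation}\label{far}
\norm{K_\Lambda(V)-K_\Lambda(V')}\leq\e^{-L},\qquad\sum_{u\in\Lambda_{2L}(x)}(Q_u)_\Lambda\geq\frac12 .
\end{equation}
Let $V^\circ$ be equal to $V$ on $\Lambda_{2L}(x)$ and to $0$ elsewhere, and put
\[
\Sigma(x,L)\coloneqq\bigcup_{r=0}^L\spec K_{\Lambda_r(x)}(V^\circ).
\]

\begin{lemma}\label{lem:32}
Let $L$ be large, $\abs{x-y}>4L$ and $0<\varepsilon\leq1/2$. Then
\[
\PP\bigl\{\exists E\in I:\ \dist(E,\Sigma(x,L))<\varepsilon\text{ and }\dist(E,\Sigma(y,L))<\varepsilon\bigr\}\leq CL^{3d+2}\varepsilon .
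\]
\end{lemma}

\begin{proof}
We use Stollmann's lemma \cite{St}. Let $\Phi\colon\R^p\to\R$ be non-decreasing in each variable, with $\Phi(v+(s,\dots,s))\geq\Phi(v)+s$ for $s\geq0$. Then for independent variables with density $\rho$ and any open interval $J$, one has $\PP\{\Phi\in J\}\leq p\norm\rho_\infty\abs J$.

\step1{For $\Lambda\subset\Lambda_L(x)$ and $E\in\R$ we have $\PP\{\dist(E,\spec K_\Lambda(V^\circ))<2\varepsilon\}\leq CL^{2d}\varepsilon$.}

Let $\Pi_n$ project onto the first $n$ basis vectors of (K1). Let $E_i(v)$ be the ordered eigenvalues of the finite matrix $\Pi_nK_\Lambda(V^\circ)\Pi_n$, which is an affine function of $v=V|_{\Lambda_{2L}(x)}$. By $Q_u\geq0$, \eqref{far} and the min-max principle, Stollmann's lemma applies to $E_i/(b+\frac12)$. Thus
\[
\PP\{\abs{E_i-E}<2\varepsilon\}\leq CL^d\varepsilon/(b+\tfrac12).
\]
For $V\in\cV$ the matrix differs from $\Pi_nD_\Lambda\Pi_n$ by at most $b+w$ in norm. Hence this probability vanishes for all but $M(2b+2w+3)\abs\Lambda$ indices $i$. Summing over $i$ gives the claimed bound for the finite matrix, uniformly in $n$ and $b$.

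If $\psi$ is an eigenvector of $K_\Lambda(V^\circ)$ with eigenvalue $E'$, then $\Pi_n\psi\to\psi$ and $\Pi_n(K_\Lambda(V^\circ)-E')\Pi_n\psi\to0$. So the event of Step 1 implies the corresponding event for all large $n$, and Fatou's lemma applies.

\step2{Conclusion.}

The sets $\Sigma(x,L)$ and $\Sigma(y,L)$ are independent. By Lemma~\ref{lem:31} the second has at most $CL^{d+1}$ points within distance $1$ of $I$. On the event of the lemma, one of them is at distance less than $2\varepsilon$ from $\Sigma(x,L)$. We condition on $\Sigma(y,L)$ and apply Step 1 to each of these points and each of the $L+1$ cubes $\Lambda_r(x)$.
\end{proof}

\section{Regular cubes}\label{sec:4}

\subsection{Plan of Section~\ref{sec:4}}
In Section~\ref{sec:42} we state Proposition~\ref{prop:4}: two distant cubes are rarely bad at the same energy. Section~\ref{sec:43} treats the first scale. It is the only place where (K3) and the smallness of $\eta$ enter. Sections~\ref{sec:44} and~\ref{sec:45} contain the deterministic and the probabilistic parts of the induction.

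\subsection{Main result}\label{sec:42}

Fix $E$. A \emph{solution on} $\Lambda$ is a bounded function $\psi\colon\Z^d\to\hh$ such that, for $u\in\Lambda$, $\psi(u)$ is in the domain of $D$ and $((K-E)\psi)(u)=0$. If $\Lambda$ is finite and $G_\Lambda\coloneqq(K_\Lambda-E)^{-1}$ exists, this is equivalent to
\begin{equation}\label{poi}
1_\Lambda\psi=-G_\Lambda1_\Lambda W1_{\Lambda^c}\psi .
\end{equation}

\begin{definition*}
Let $0<m\leq1$. The cube $\Lambda=\Lambda_L(x)$ is \emph{$m$-regular} for $(V,E)$ if $E\notin\spec K_\Lambda$ and there is $\Gamma<1$ such that all solutions on $\Lambda$ satisfy
\begin{equation}\label{reg}
\norm{\psi(x)}\leq\Gamma\sup_{y\notin\Lambda}\e^{-m\abs{y-x}}\norm{\psi(y)}.
\end{equation}
\end{definition*}

Let $L_0$ be a large integer. The constants $C$ of this section do not depend on it. We set
\[
\beta\coloneqq\zeta/3,\qquad L_{k+1}\coloneqq\lceil L_k^{3/2}\rceil,\qquad\mu\coloneqq L_0^{2\beta-1},\qquad m_k\coloneqq\tfrac12(1+2^{-k})\mu .
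\]
A point $x$ is \emph{$k$-good} for $(V,E)$ if $\Lambda_{L_k}(x)$ is $m_k$-regular for $(V',E)$ whenever $V'\in\cV$ agrees with $V$ on $\Lambda_{2L_k}(x)$. Otherwise it is \emph{$k$-bad}. Let
\[
\cB_k(x,y)\coloneqq\{V\in\cV:\ x\text{ and }y\text{ are both $k$-bad for some }E\in I\}.
\]
This set depends only on the variables in $\Lambda_{2L_k}(x)\cup\Lambda_{2L_k}(y)$. It is also measurable. Indeed, by \eqref{poi}, (K2) and dominated convergence, the best constant in \eqref{reg} is continuous in $(V,E)$ on the open set where $G_\Lambda$ exists. So regularity is an open condition, and $\cB_k(x,y)$ is a projection of a compact set.

\begin{proposition}\label{prop:4}
If $L_0$ is large and $\eta\leq\eta_0\coloneqq\exp(-L_0^{3\beta}/8)$, then for every $k\geq0$
\begin{equation}\label{Sk}
\abs{x-y}>4L_k\implies\PP(\cB_k(x,y))\leq\exp(-L_k^{\beta/2}).
\end{equation}
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:4} for $k=0$}\label{sec:43}

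Write $L=L_0$ and $\delta=\exp(-L^\beta)$. Put
\[
Z_x\coloneqq\sum_{L/2\leq\abs{u-x}\leq L+1}\ \sup_t\abs{\e^{-\ii th}(x,u)}.
\]
By (K3) we have $\EE Z_x\leq CL^d\eta_0^4$, so $\PP\{Z_x>\eta_0^2\}\leq CL^d\eta_0^2$. We also apply Lemma~\ref{lem:32} to $K^0$. Outside an event of probability
\[
CL^d\eta_0^2+CL^{3d+2}\delta\leq\exp(-L^{\beta/2}),
\]
for each $E\in I$ one of the two points, say $x$, satisfies
\begin{equation}\label{ini}
Z_x\leq\eta_0^2,\qquad\dist(E,\spec K^0_\Lambda)\geq\delta,\qquad\text{where }\Lambda=\Lambda_L(x).
\end{equation}
It suffices to deduce from \eqref{ini} that $x$ is $0$-good.

\step1{The operator $G^0\coloneqq(K_\Lambda^0-E)^{-1}$ satisfies $\norm{G^0(x,u)}\leq C\eta_0\delta^{-2}$ for $u\in\Lambda$, $\abs{u-x}\geq L/2$.}

In the basis of (K1), $G^0(x,u)$ is diagonal with entries $(h_\Lambda-E')^{-1}(x,u)$, where $E'=E-\xi_k$. Each $E'$ is at distance at least $\delta$ from $\spec h_\Lambda$. Let $z=E'+\ii\eta_0$. From $(h-z)^{-1}=\ii\int_0^\infty\e^{-\ii t(h-z)}\dd t$ we get
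\[
\sum_{L/2\leq\abs{v-x}\leq L+1}\abs{(h-z)^{-1}(x,v)}\leq Z_x/\eta_0\leq\eta_0 .
\]
The resolvent identity
\[
(h_\Lambda-z)^{-1}(x,u)=(h-z)^{-1}(x,u)+\sum_{v\notin\Lambda,\,v'\in\Lambda}(h-z)^{-1}(x,v)\,A_{\tau^0}(v,v')\,(h_\Lambda-z)^{-1}(v',u)
\]
then gives $\abs{(h_\Lambda-z)^{-1}(x,u)}\leq C\eta_0/\delta$. Replacing $z$ by $E'$ costs at most $\eta_0\delta^{-2}$.

\step2{If $V'=V$ on $\Lambda_{2L}(x)$, then $G\coloneqq(K_\Lambda(V')-E)^{-1}$ exists and $\norm{G-G^0}\leq C\eta_0\delta^{-2}$.}

On $\Lambda$, the operators $K^0_\Lambda$ and $\vartheta$ are the same for $V$ and $V'$. Let $G^1=(D+bV-E_0-\ii)^{-1}$ on $\Lambda$. Then $K^0_\Lambda-E=(G^1)^{-1}+X_1$ with $\norm{X_1}\leq C$, and
\[
G^0=G^1-G^1X_1G^1+G^1X_1G^0X_1G^1 .
\]
Since $G^1$ commutes with $\vartheta$ and $\norm{\vartheta^{-2}G^1}\leq\sqrt2$, we obtain $G^0=\vartheta\mathcal G\vartheta$ with $\norm{\mathcal G}\leq C/\delta$. For the bounded operator $X=K_\Lambda(V')-K_\Lambda^0$ this gives
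\[
\norm{(G^0X)^jG^0}=\norm{\vartheta(\mathcal G\,\vartheta X\vartheta)^j\mathcal G\vartheta}\leq(C\eta_0/\delta)^j\,C/\delta .
\]
For large $L$ we have $C\eta_0/\delta\leq1/2$. The series $G=\sum_{j\geq0}(-G^0X)^jG^0$ then converges and proves the claim.

\step3{The cube $\Lambda$ is $m_0$-regular for $(V',E)$.}

Recall that $m_0=\mu\leq1$ and $\mu L=L^{2\beta}$. By \eqref{poi} and \eqref{w}, inequality \eqref{reg} holds with
\[
\Gamma=\sum_{u\in\Lambda}\norm{G(x,u)}\sum_{v\notin\Lambda}w\e^{-2\abs{u-v}+\mu\abs{v-x}}
\leq C\e^{\mu L}\sum_{u\in\Lambda}\norm{G(x,u)}\,\e^{-\dist(u,\Lambda^c)/2}.
\]
We use Steps 1 and 2 when $\abs{u-x}\geq L/2$, and $\norm G\leq C/\delta$ otherwise. This gives
\[
\Gamma\leq CL^d\e^{L^{2\beta}}\bigl(\eta_0\delta^{-2}+\delta^{-1}\e^{-L/4}\bigr).
\]
Since $2\beta<3\beta\leq1$, we have $\Gamma<1$ for large $L$.\qed

\subsection{From one scale to the next}\label{sec:44}

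In this section and the next, $L=L_k$, $N=L_{k+1}$ and $n=\lceil L^{1/4}\rceil$.

\begin{lemma}\label{lem:42}
Let $L_0$ be large. Assume that for a given pair $(V,E)$:
\begin{enumerate}[\rm(i)]
\item $\norm{G_{\Lambda_r(x)}}\leq\exp(N^\beta)$ for $0\leq r\leq N$;
\item the points $u\in\Lambda_{N-L}(x)$ for which $\Lambda_L(u)$ is not $m_k$-regular are covered by fewer than $2n$ cubes of radius $4L$.
\end{enumerate}
Then $\Lambda_N(x)$ is $m_{k+1}$-regular for $(V,E)$.
\end{lemma}

\begin{proof}
We may take $x=0$. Put $\gamma=2^{-k-3}\mu$, $m'=m_k-\gamma=m_{k+1}+\gamma$ and $\Theta=\exp(2N^\beta)$. We have $2^k\leq\ln^2L$ and $\mu L\geq L^{2\beta}$. Hence, for large $L_0$ and all $k$,
\begin{equation}\label{num}
\ln\Theta<\gamma L,\qquad21\,nL<2^{-k-3}N .
\end{equation}
For a solution $\psi$ on $\Lambda_N$ and $0\leq r\leq N$ define the finite quantities
\[
F(r)\coloneqq\sup_y\e^{-m'(\abs y-r)_+}\norm{\psi(y)},\qquad
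F^+(r)\coloneqq\sup_{\abs y>r}\e^{-m'(\abs y-r)}\norm{\psi(y)}.
\]
The function $F$ is non-decreasing. For $\abs u\leq r<\abs y$ we have $\abs y-r\leq\abs{y-u}$. So \eqref{poi}, \eqref{w} and (i) give $\norm{1_{\Lambda_r}\psi}\leq CN^{d/2}\exp(N^\beta)F^+(r)$. Consequently
\begin{equation}\label{FF}
F(r)\leq\Theta F^+(r).
\end{equation}

Remove from $\{1,\dots,N\}$ the integers larger than $N-L$, and those within $4L$ of $\abs v$ for a centre $v$ of a cube in (ii). What remains is a union of at most $2n$ disjoint integer intervals $(r,r']$, of total length at least $N-18nL$.

Consider one of them. If $r<\abs u\leq r'$, then $\Lambda_L(u)\subset\Lambda_N$ is $m_k$-regular. Since $(\abs y-r)_+\leq\abs u-r+\abs{y-u}$, inequality \eqref{reg} gives
\[
\e^{-m'(\abs u-r)}\norm{\psi(u)}\leq\e^{-\gamma L}F(r).
\]
By \eqref{FF} it follows that
\[
F(r)\leq\Theta\max\bigl\{\e^{-\gamma L}F(r),\ \e^{-m'(r'-r)}F(r')\bigr\}.
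\]
As $\Theta\e^{-\gamma L}<1$, we conclude that $F(r)\leq\Theta\e^{-m'(r'-r)}F(r')$.

We chain these inequalities using the monotonicity of $F$, and apply \eqref{FF} once more at $r=N$:
\begin{align*}
\norm{\psi(0)}\leq F(0)&\leq\Theta^{2n+1}\e^{-m'(N-18nL)}F^+(N)\\
&\leq\Theta^{2n+1}\e^{18\mu nL-\gamma N}\sup_{\abs y>N}\e^{-m_{k+1}\abs y}\norm{\psi(y)}.
\end{align*}
By \eqref{num} the constant is at most $\exp(\mu(21nL-2^{-k-3}N))<1$.
\end{proof}

\subsection{End of proof of Proposition~\ref{prop:4}}\label{sec:45}

Assume \eqref{Sk} for $k$, and let $\abs{x-y}>4N$. We discard three events.

The first is that some $E\in I$ is at distance less than $2\exp(-N^\beta)$ from both $\Sigma(x,N)$ and $\Sigma(y,N)$. By Lemma~\ref{lem:32} its probability is at most $CN^{3d+2}\exp(-N^\beta)$.

The second is that for some $E\in I$ there are $k$-bad points $u_1,\dots,u_{2n}\in\Lambda_{N-L}(x)$ with mutual distances larger than $4L$. Then all the events $\cB_k(u_{2i-1},u_{2i})$ occur, and for fixed points they are independent. So its probability is at most
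\[
\bigl((2N+1)^{2d}\exp(-L^{\beta/2})\bigr)^n\leq\exp\bigl(-\tfrac12L^{1/4+\beta/2}\bigr).
\]
The third is the same event with $y$ in place of $x$. Since $3\beta/4<1/4+\beta/2$, the total probability is at most $\exp(-N^{\beta/2})$ when $L_0$ is large.

Let $V$ lie outside these events and let $E\in I$. For one of the two points, say $x$, we have $\dist(E,\Sigma(x,N))\geq2\exp(-N^\beta)$. Let $V'$ agree with $V$ on $\Lambda_{2N}(x)$. By \eqref{far}, condition (i) of Lemma~\ref{lem:42} holds for $(V',E)$.

Take a maximal family of points of $\Lambda_{N-L}(x)$ which are $k$-bad for $(V,E)$ and have mutual distances larger than $4L$. It has fewer than $2n$ elements, and the cubes of radius $4L$ around them cover all such bad points. If $u\in\Lambda_{N-L}(x)$ is $k$-good, then $\Lambda_L(u)$ is $m_k$-regular for $(V',E)$, because $\Lambda_{2L}(u)\subset\Lambda_{2N}(x)$. Thus (ii) holds for $(V',E)$ as well. By Lemma~\ref{lem:42} the point $x$ is $(k+1)$-good. Hence $V\notin\cB_{k+1}(x,y)$.\qed

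\section{Proof of Theorem~\ref{thm:2}}\label{sec:5}

\subsection{Plan of Section~\ref{sec:5}}
We fix $L_0$ and $\eta_0$ as in Proposition~\ref{prop:4}. Then $\mu>0$ is a constant, and $m_k\geq\mu/2$ for all $k$. The two assertions are derived from \eqref{Sk} in turn.

\subsection{Proof of Theorem~\ref{thm:2} (a)}

Lemma~\ref{lem:31} and the Cauchy--Schwarz inequality give $q_R\leq C$. For $\abs{x-y}\leq4L_0$ we can therefore take $Y(x,y)=C$.

Otherwise choose $k$ with $4L_k<\abs{x-y}\leq4L_{k+1}$. Let $V\notin\cB_k(x,y)$, and let $\Lambda_R$ contain $\Lambda_{L_k}(x)\cup\Lambda_{L_k}(y)$. For each eigenvector $\psi_j$ in the definition of $q_R$, one of these two cubes is $m_k$-regular at its eigenvalue. Sum over those $j$ for which the first one is. By \eqref{reg} and Lemma~\ref{lem:31},
\[
\sum_j\norm{\psi_j(x)}^2\leq\sum_{\abs{u-x}>L_k}\e^{-\mu\abs{u-x}}\sum_j\norm{\psi_j(u)}^2\leq C\e^{-\mu L_k/2}.
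\]
The remaining $j$ obey the same bound at $y$. Hence $q_R(x,y)\leq C\e^{-\mu L_k/4}$, and we can take
\[
Y(x,y)=C\bigl(1_{\cB_k(x,y)}+\e^{-\mu L_k/4}\bigr).
\]
Since $L_k\geq c\abs{x-y}^{2/3}$, \eqref{Sk} gives $\EE\,Y(x,y)\leq C\exp(-c\abs{x-y}^{\zeta/9})$. This implies the stated bound.\qed

\subsection{Proof of Theorem~\ref{thm:2} (b)}

By \eqref{Sk} and the Borel--Cantelli lemma, the following holds almost surely. For every $x$ and all but finitely many $k$, no event $\cB_k(x,u)$ with $4L_k<\abs{u-x}\leq15L_{k+1}$ occurs.

Let $K\psi=E\psi$ with $E\in I$ and $\norm\psi=1$, and choose $x$ with $\psi(x)\neq0$. Regularity of $\Lambda_{L_k}(x)$ would give $\norm{\psi(x)}\leq\e^{-\mu L_k/2}$. So for all but finitely many $k$ the point $x$ is $k$-bad, and all the points $u$ above are $k$-good.

For such $k$, let $y$ satisfy $10L_k<r\coloneqq\abs{y-x}\leq10L_{k+1}$, and put $\Phi=\sup_u\e^{-\mu\abs{u-y}/4}\norm{\psi(u)}$. Every $u$ with $\abs{u-y}\leq r/2$ is $k$-good. By \eqref{reg} its contribution to the supremum is at most $\e^{-\mu L_k/4}\Phi$. The supremum may therefore be restricted to $\abs{u-y}>r/2$. Thus $\norm{\psi(y)}\leq\Phi\leq\e^{-\mu r/8}$, which proves (b) with $m=\mu/8$.\qed

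\section{Proof of Theorem~\ref{thm:12}}\label{sec:6}

\subsection{Plan of Section~\ref{sec:6}}
Section~\ref{sec:62} converts Theorem~\ref{thm:2} into a statement on propagators. Section~\ref{sec:63} removes the oscillating hopping. Parts (a) and (b) of Theorem~\ref{thm:12} are proved in Sections~\ref{sec:64} and~\ref{sec:65}.

\subsection{Quasi-energy operators}\label{sec:62}

Let $\sigma>0$ be a unit of energy. Following Howland and Yajima \cite{Ho,Ya} we take
\[
\hh=L^2(\R/T\Z,\dd t/T),\qquad D=-\ii\sigma^{-1}\partial_t,\qquad E_0=0 .
\]
The eigenvalues of $D$ are $k\nu$, $k\in\Z$, where $\nu\coloneqq\omega/\sigma$. Let $W$ act as multiplication by a norm-continuous $T$-periodic family $W(t)$ of operators in $l^2(\Z^d)$. Then $\sigma K$ is the quasi-energy operator of the Hamiltonian $\sigma(bV+W(t))$.

\begin{lemma}\label{lem:61}
Fix $M$ and $\zeta$. Consider the Hamiltonians $\sigma(bV+W(t))$ such that
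\begin{enumerate}[\rm(i)]
\item $K$ satisfies the hypotheses of Theorem~\ref{thm:2}, and $\nu\geq1/M$;
\item the spectra of $K$ and of all $K_{\Lambda_R}$ meet $[-\nu/2,\nu/2]$ only inside $I$.
\end{enumerate}
They form a uniformly localized family.
\end{lemma}

\begin{proof}
Let $\psi$ be an eigenvector of $K$ or of $K_{\Lambda_R}$, with eigenvalue $E$. Since $bV_x-E$ is real, the function $t\mapsto\abs{\psi(t,x)}$ is absolutely continuous, with derivative bounded by $\sigma\abs{(W\psi)(t,x)}$. As $\sigma T\leq2\pi M$, we get
\begin{equation}\label{sup}
\sup_t\abs{\psi(t,x)}\leq\norm{\psi(x)}+\sigma T\norm{(W\psi)(x)}\leq C\sum_u\e^{-2\abs{x-u}}\norm{\psi(u)}.
\end{equation}

By Floquet's theorem, the propagator of the Hamiltonian restricted to $\Lambda_R$ is
\[
U_R(t,s)(x,y)=\sum_{j=1}^{\abs{\Lambda_R}}\e^{-\ii\sigma E_j(t-s)}\psi_j(t,x)\overline{\psi_j(s,y)}.
\]
Here the $\psi_j$ are orthonormal eigenvectors of $K_{\Lambda_R}$ with eigenvalues $E_j\in[-\nu/2,\nu/2)$. By (ii) we have $E_j\in I$. The Dyson series shows that $U_R(t,s)\to U(t,s)$ strongly. So \eqref{sup}, Theorem~\ref{thm:2}(a) and dominated convergence give
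\[
\sup_{t,s}\abs{U(t,s)(x,y)}\leq C\sum_{u,v}\e^{-2\abs{x-u}}\,Y(u,v)\,\e^{-2\abs{v-y}}.
\]
For $0<\zeta'\leq1$ and points of $\Z^d$ one has
\begin{equation}\label{sub}
\abs{x-y}^{\zeta'}\leq\abs{x-u}+\abs{u-v}^{\zeta'}+\abs{v-y}.
\end{equation}
Taking expectations, we obtain $\DL(C,\zeta/10)$.

In particular, almost surely $\sum_x\sup_t\abs{U(t,0)(x,y)}<\infty$ for every $y$. Each canonical basis vector then has a precompact orbit under $U(T,0)$, so $U(T,0)$ has pure point spectrum.

Finally, let $U(T,0)\varphi=\e^{-\ii\sigma ET}\varphi$ with $\abs E\leq\nu/2$. Then $\psi(t)=\e^{\ii\sigma Et}U(t,0)\varphi$ is an eigenvector of $K$ with eigenvalue $E\in I$. By Theorem~\ref{thm:2}(b) and \eqref{sup}, $\varphi=\psi(0)$ decays at the rate $m$.
\end{proof}

\subsection{Conjugation by $\e^{\ii B(t)}$}\label{sec:63}

For a model \eqref{gen} define
\[
B(t)\coloneqq A_{\alpha(t)},\qquad\alpha(t)\coloneqq\int_0^t\bigl(a(s)-\hat a(0)\bigr)\dd s .
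\]
Conjugation by $\e^{\ii B(t)}$ is the classical passage to the interaction picture. The same device, which trades an off-diagonal term for a conjugated potential, is applied to Jacobi matrices in \cite{BZ}.

\begin{lemma}\label{lem:62}
Let $\kappa\leq1$. Then $U(t,s)=\e^{-\ii B(t)}\tilde U(t,s)\e^{\ii B(s)}$, where $\tilde U$ is the propagator of $\lambda\tilde W(t)$ and
\begin{equation}\label{Wt}
\tilde W(t)\coloneqq A_\tau+\e^{\ii B(t)}V\e^{-\ii B(t)}.
\end{equation}
Moreover $U(T,0)=\tilde U(T,0)$ and, with $C=C(d)$,
\begin{equation}\label{eB}
\abs{(\e^{\pm\ii B(t)}-1)(x,y)}\leq C\kappa\,\e^{-3\abs{x-y}}.
\end{equation}
\end{lemma}

\begin{proof}
All operators of the form $A_{\tau'}$ commute, and $B'(t)=A_{a(t)}-\lambda A_\tau$. Hence $\ii\psi'=H(t)\psi$ is equivalent to $\ii\chi'=\lambda\tilde W(t)\chi$ for $\chi=\e^{\ii B}\psi$. Also $B(0)=B(T)=0$. By H\"older's inequality with exponents $4$ and $4/3$,
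\[
\abs{\alpha_j(t)}\leq\frac2\omega\sum_{k\neq0}\frac{\abs{\hat a_j(k)}}{\abs k}\leq C\kappa .
\]
So $B(t)$ has size at most $C\kappa$ in the submultiplicative norm $\sup_x\sum_y\e^{3\abs{x-y}}\abs{X(x,y)}$. The exponential series gives \eqref{eB}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:12} (a)}\label{sec:64}

By a finite covering of $\mathcal T$, it suffices to fix $\tau^*\in\cL$ and to treat the models with $\omega\geq\omega_0$, $\kappa\leq c$ and $\abs{\tau-\tau^*}\leq c$. Here $c\leq1$ may depend on $\tau^*$.

\step1{For any fixed $M_0\geq1$, the assertion holds for the models with $\lambda\leq M_0\omega$.}

In Section~\ref{sec:62} we take $\sigma=\lambda$, $b=0$, $\tau^0=\tau^*$ and $W=\tilde W$. Thus
\[
A=A_\tau,\qquad Q_u=\e^{\ii B(t)}P_u\e^{-\ii B(t)} .
\]
We have $\nu\geq1/M_0$. By \eqref{eB} and $\tau^*\in\cL$, assumptions (K1)--(K3) hold with $M\geq M_0$ and $\zeta$ independent of the model.

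We also take $M\geq2d(\abs{\tau^*}+1)+1$, so that $\norm{\tilde W}\leq M$. The spectra of $K$ and $K_{\Lambda_R}$ then lie within distance $M$ of $\nu\Z$. This gives condition (ii) of Lemma~\ref{lem:61}. Finally, \eqref{Wt} and \eqref{eB} yield
\[
\eta\leq\sup_V\norm{K-K^0}\leq C(\kappa+\abs{\tau-\tau^*})\leq\eta_0
\]
if $c$ is small. So Lemma~\ref{lem:61} applies to $\tilde U$. Its conclusions pass to $U$ by Lemma~\ref{lem:62} and \eqref{sub}.

\step2{The assertion holds if $\tau^*\neq0$.}

Take $c\leq\abs{\tau^*}/2$. Since $\abs{\hat a(0)}\leq1$, we have $\lambda\leq2/\abs{\tau^*}$. Thus Step 1 with $M_0=\max\{1,2/(\omega_0\abs{\tau^*})\}$ covers all the models.

\step3{The assertion holds if $\tau^*=0$.}

By Step 1 we may assume $\lambda>\omega$. Step 1 also applies to constant $a$, with disorder strength one and any frequency larger than $\max\{1,\omega_0\}$. It shows that there are $c_1,C_1,\zeta_1>0$ such that
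\begin{equation}\label{small}
\abs\tau\leq c_1\implies A_\tau+V\text{ satisfies }\DL(C_1,\zeta_1).
\end{equation}
We now use \eqref{gen} without conjugation. Take
\[
\sigma=\omega,\quad b=\frac\lambda\omega-1,\quad A=\frac1\omega A_{a(t)},\quad Q_u=P_u,\quad\tau^0=\frac{\hat a(0)}\omega .
\]
Then $\nu=1$ and $h=(\lambda/\omega)(A_\tau+V)$. Property \eqref{DL} is unchanged when a static Hamiltonian is multiplied by a positive number. So, for $c\leq c_1$, \eqref{small} and $\omega\geq\omega_0$ give (K1)--(K3) with $M$ and $\zeta$ independent of the model. Condition (ii) of Lemma~\ref{lem:61} holds since $M\geq1$.

It remains to estimate $\eta$. We have $K-K^0=\omega^{-1}A_{a(t)-\hat a(0)}$. Put $f_x(k)=(1+\abs{k+bV_x})^{-1}$. The norm of $f_x$ in $l^{4/3}(\Z)$ is bounded independently of $b$ and $V$. For $y=x+e_j$, Young's inequality gives
\begin{align*}
\norm{(\vartheta(K-K^0)\vartheta)(y,x)}_{\mathrm{HS}}^2
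&=\omega^{-2}\sum_{k\neq l}f_y(k)\,\abs{\hat a_j(k-l)}^2f_x(l)\\
&\leq\kappa^2\norm{f_y}_{4/3}\norm{f_x}_{4/3}\leq C\kappa^2 .
\end{align*}
These entries and their adjoints are the only non-zero ones. Hence $\eta\leq C\kappa\leq\eta_0$ for small $c$, and Lemma~\ref{lem:61} applies.\qed

\subsection{Proof of Theorem~\ref{thm:12} (b)}\label{sec:65}

For $\kappa\leq1$, Lemma~\ref{lem:62} and Duhamel's formula give
\begin{equation}\label{av}
\norm{U(t/\lambda,0)-\e^{-\ii t(A_\tau+V)}}\leq C\kappa(1+\abs t),\qquad V\in\cV .
\end{equation}
Suppose that $\tau\to\tau^*$ along a subsequence. By \eqref{av},
\[
\sup_t\abs{\e^{-\ii t(A_{\tau^*}+V)}(x,y)}\leq\liminf\,\sup_{t,s}\abs{U(t,s)(x,y)}.
\]
Fatou's lemma then shows that $\tau^*\in\cL$.

Suppose that $\abs\tau\to\infty$ along a subsequence. Let $\varphi=U(1/(2\lambda),0)\delta_0$, where $\delta_0$ is the basis vector at the origin. By \eqref{av} and $\norm V\leq1$,
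\[
\norm{\varphi-\e^{-\ii A_\tau/2}\delta_0}\leq\tfrac12+C\kappa .
\]
For each $x$ we have $\abs{\e^{-\ii A_\tau/2}(x,0)}=\prod_j\abs{J_{x_j}(\abs{\tau_j})}\to0$. Hence $\liminf\EE\norm{1_{\Lambda_R^c}\varphi}\geq1/2$ for every $R$. But $\DL(C,\zeta)$ bounds this expectation by $C\sum_{\abs x>R}\e^{-\abs x^\zeta}$. For large $R$ this is a contradiction, so the parameters $\tau$ are bounded.\qed

\section{Proof of Theorem~\ref{thm:13}}\label{sec:7}

\subsection{Plan of Section~\ref{sec:7}}
We apply Theorem~\ref{thm:2} to $K=H_{\mathrm q}/\lambda$, with
\[
\hh=l^2(\mathbb N),\qquad D=(\omega/\lambda)\,\mathsf a^*\mathsf a,\qquad b=0,\qquad Q_u=P_u .
\]
We put $\tau^0_j=1/\lambda$ if $g_j=0$, and $\tau_j^0=0$ otherwise. As in Section~\ref{sec:13}, $\tau^0\in\cL$. So (K1)--(K3) hold for some $M$ and $\zeta$. Section~\ref{sec:72} shows that $\eta$ is small at high energy, and Section~\ref{sec:73} concludes.

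\subsection{Estimate of $\eta$}\label{sec:72}

\begin{lemma}\label{lem:71}
We have $\eta\to0$ as $E_0\to+\infty$.
\end{lemma}

\begin{proof}
It suffices to show that $\norm{\vartheta X\vartheta}\to0$ for $X=\e^{\ii s(\mathsf a+\mathsf a^*)}$ with real $s\neq0$. The matrix elements of $X$ in the eigenbasis of $D$ are given by Laguerre polynomials:
\[
\abs{X_{n+k,n}}=\abs{X_{n,n+k}}=\Bigl(\frac{n!}{(n+k)!}\Bigr)^{1/2}\abs s^k\e^{-s^2/2}\,\abs{L_n^{(k)}(s^2)} .
\]
For fixed $k\geq0$ and $s\neq0$, Fej\'er's formula \cite[Theorem 8.22.1]{Sz} gives $L_n^{(k)}(s^2)=\mathrm O(n^{k/2-1/4})$. So these elements are $\mathrm O(n^{-1/4})$.

Fix $r$ and let $\Pi$ be the spectral projection of $D$ for $[E_0-r,E_0+r]$. Then
\[
\norm{\vartheta X\vartheta}\leq\norm{\Pi X\Pi}+2(1+r)^{-1/2}.
\]
The matrix $\Pi X\Pi$ has bounded size, and its entries tend to zero as $E_0\to\infty$. Since $r$ is arbitrary, the lemma follows.
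\end{proof}

\subsection{End of proof of Theorem~\ref{thm:13}}\label{sec:73}

By Lemma~\ref{lem:71}, Theorem~\ref{thm:2} applies for all large $E_0$, with the same $m$. Let $f$ be continuous and supported in $I$, with $\abs f\leq1$. The operators $D+1_{\Lambda_R}W1_{\Lambda_R}$ converge to $K$ in the strong resolvent sense. So Theorem~\ref{thm:2}(a) gives
\[
\sup_t\norm{(\e^{-\ii tK}f(K))(x,y)}\leq Y(x,y).
\]
Almost surely $\sum_xY(x,y)<\infty$ for all $y$. If $\varphi$ is supported at one site, the orbit $\e^{-\ii tK}f(K)\varphi$ therefore has uniformly small tails in $x$. It is also bounded in the graph norm of $D$, which has compact resolvent in $\hh$. Hence the orbit is precompact.

It follows that $K$ has pure point spectrum in the interior of $I$. The eigenvectors decay by Theorem~\ref{thm:2}(b). Countably many such open intervals cover a half-line, which proves the theorem.\qed

\begin{thebibliography}{99}

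\bibitem{BW} J.~Bourgain and W.-M.~Wang, \emph{Anderson localization for time quasi-periodic random Schr\"odinger and wave equations}, Comm. Math. Phys. \textbf{248} (2004), 429--466.

\bibitem{BZ} A.~Boutet de Monvel and L.~Zielinski, \emph{Asymptotic behavior of large eigenvalues of Jaynes--Cummings type models}, J. Spectr. Theory \textbf{7} (2017), 559--631.

\bibitem{Da} D.~Damanik, \emph{A short course on one-dimensional random Schr\"odinger operators}, lecture notes, 2011.

\bibitem{vDK} H.~von Dreifus and A.~Klein, \emph{A new proof of localization in the Anderson tight binding model}, Comm. Math. Phys. \textbf{124} (1989), 285--299.

\bibitem{DH} R.~Ducatez and F.~Huveneers, \emph{Anderson localization for periodically driven systems}, Ann. Henri Poincar\'e \textbf{18} (2017), 2415--2446; arXiv:1607.07353.

\bibitem{DK} D.~H.~Dunlap and V.~M.~Kenkre, \emph{Dynamic localization of a charged particle moving under the influence of an electric field}, Phys. Rev. B \textbf{34} (1986), 3625--3633.

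\bibitem{EV} V.~Enss and K.~Veseli\'c, \emph{Bound states and propagating states for time-dependent Hamiltonians}, Ann. Inst. H. Poincar\'e Sect. A \textbf{39} (1983), 159--191.

\bibitem{FS} J.~Fr\"ohlich and T.~Spencer, \emph{Absence of diffusion in the Anderson tight binding model for large disorder or low energy}, Comm. Math. Phys. \textbf{88} (1983), 151--184.

\bibitem{GK} F.~Germinet and A.~Klein, \emph{Bootstrap multiscale analysis and localization in random media}, Comm. Math. Phys. \textbf{222} (2001), 415--448.

\bibitem{HJS} E.~Hamza, A.~Joye and G.~Stolz, \emph{Dynamical localization for unitary Anderson models}, Math. Phys. Anal. Geom. \textbf{12} (2009), 381--444.

\bibitem{HH} M.~Holthaus and D.~W.~Hone, \emph{Localization effects in ac-driven tight-binding lattices}, Philos. Mag. B \textbf{74} (1996), 105--137; arXiv:cond-mat/9603015.

\bibitem{HRH} M.~Holthaus, G.~H.~Ristow and D.~W.~Hone, \emph{ac-field-controlled Anderson localization in disordered semiconductor superlattices}, Phys. Rev. Lett. \textbf{75} (1995), 3914--3917; arXiv:cond-mat/9505043.

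\bibitem{Ho} J.~S.~Howland, \emph{Stationary scattering theory for time-dependent Hamiltonians}, Math. Ann. \textbf{207} (1974), 315--335.

\bibitem{KSS} W.~Kirsch, P.~Stollmann and G.~Stolz, \emph{Anderson localization for random Schr\"odinger operators with long range interactions}, Comm. Math. Phys. \textbf{195} (1998), 495--507.

\bibitem{KS} H.~Kunz and B.~Souillard, \emph{Sur le spectre des op\'erateurs aux diff\'erences finies al\'eatoires}, Comm. Math. Phys. \textbf{78} (1980), 201--246.

\bibitem{MM} D.~F.~Martinez and R.~A.~Molina, \emph{Localization properties of driven disordered one-dimensional systems}, Eur. Phys. J. B \textbf{52} (2006), 281--290; arXiv:cond-mat/0606510.

\bibitem{OA} OpenAI, \emph{Absolutely continuous spectrum for weak-disorder Anderson models in dimensions at least three}, preprint, September 2026, github.com/openai/math.

\bibitem{SW} A.~Soffer and W.-M.~Wang, \emph{Anderson localization for time periodic random Schr\"odinger operators}, Comm. Partial Differential Equations \textbf{28} (2003), 333--347; arXiv:math/0209091.

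\bibitem{St} P.~Stollmann, \emph{Wegner estimates and localization for continuum Anderson models with some singular distributions}, Arch. Math. (Basel) \textbf{75} (2000), 307--311.

\bibitem{Sz} G.~Szeg\H{o}, \emph{Orthogonal polynomials}, 4th ed., Amer. Math. Soc., Providence, RI, 1975.

\bibitem{Ya} K.~Yajima, \emph{Scattering theory for Schr\"odinger equations with potentials periodic in time}, J. Math. Soc. Japan \textbf{29} (1977), 729--743.

\end{thebibliography}
\end{document}
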